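\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathptmx}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{stmt}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\Kos}{\mathsf{Kos}}
\newcommand{\ltensor}{\otimes^{\mathbb{L}}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
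\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Gdim}{G-dim}
\DeclareMathOperator{\rpd}{red-pd}
\DeclareMathOperator{\rcid}{red-CI-dim}
\newcommand{\tTor}{\widehat{\Tor}}

\begin{document}

\title[Koszul homology and the depth formula]{Koszul homology, reducing projective dimension,\\ and the depth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem stated by Celikbas, Kobayashi, Laverty, and Matsui asserts the derived depth formula for modules $M$ and $N$ over a Cohen-Macaulay local ring when $\Tor_i(M,N)=0$ for $i\gg0$ and $M$ has finite reducing projective dimension. We give a half-page argument that proves the formula when $M$ is not maximal Cohen-Macaulay, and one of its two inequalities in general. We prove the other inequality under each of several extra hypotheses.

We do not obtain the theorem at full strength. In the remaining case the original proof rests on a lemma which we show to be false, even over one-dimensional Cohen-Macaulay rings. We have neither a proof nor a counterexample for that case.
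\end{abstract}

\maketitle

\section{Introduction}

In what follows $(R,\fm,k)$ is a commutative Noetherian local ring, and modules are finitely generated. For $R$-modules $M$ and $N$ we write $\q^R(M,N)=\sup\{i:\Tor_i^R(M,N)\neq0\}$, and we call $M$ and $N$ \emph{Tor-independent} when $\q^R(M,N)\le 0$. The equality
\[
\depth_R(M)+\depth_R(N)=\depth(R)+\depth_R(M\ltensor_RN)
\]
is known as the \emph{derived depth formula}. For Tor-independent modules it goes back to Auslander \cite{Aus} when $\pd_R(M)<\infty$, and to Huneke-Wiegand \cite{HW} when $R$ is a complete intersection. Continuing work of Bergh \cite{Be}, Bergh-Jorgensen obtained the following.

\begin{thm}[{Bergh-Jorgensen \cite[3.3, 3.5, 3.6]{BJ}}]\label{thmBJ}
Let $M$ and $N$ be Tor-independent modules over a Cohen-Macaulay local ring, where $M$ has reducible complexity. The depth formula holds if $M$ is not maximal Cohen-Macaulay, if $N$ has finite Gorenstein dimension, or if $N$ has reducible complexity.
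\end{thm}

The main theorem of Celikbas-Kobayashi-Laverty-Matsui weakens the hypothesis on $M$ and removes the three alternatives; the terminology is recalled in \ref{rdim}. It has since been applied in \cite{AHT}.

\begin{stmt}[{\cite[1.2 and 3.3]{CKLM}}]\label{claim}
Over a Cohen-Macaulay local ring $R$, the conditions $\q^R(M,N)<\infty$ and $\rcid_R(M)<\infty$ imply the derived depth formula for $M$ and $N$.
\end{stmt}

Our aim was a simpler proof of Statement \ref{claim}, and we reach it only in part. Our main result is the following truncated formula, which holds over every local ring.

\begin{thm}\label{thmintro}
If $M$ and $N$ are nonzero $R$-modules with $\q^R(M,N)<\infty$ and $\rcid_R(M)<\infty$, then
\[
\max\{0,\ \depth_R(N)-\depth_R(M\ltensor_RN)\}=\max\{0,\ \depth(R)-\depth_R(M)\}.
\]
\end{thm}

The proof shows that the left side is the projective dimension of the last term of a reducing sequence of $M$. This number does not involve $N$, so one may take $N=R$. We use no induction on $\dim(R)$, no reduction modulo regular elements, no depth lemma, and no previously known case of the depth formula. For Cohen-Macaulay rings we deduce:

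\begin{thm}\label{thmintro2}
Under the hypotheses of Statement \ref{claim} one has
\[
\depth_R(M)+\depth_R(N)\le\depth(R)+\depth_R(M\ltensor_RN),
\]
and equality holds in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $M$ is not maximal Cohen-Macaulay.
\item $N$ is Cohen-Macaulay, of any dimension.
\item $\rcid_R(N)<\infty$.
\item $M$ or $N$ has finite Gorenstein dimension.
\item $M$ has a reducing sequence in which every step but the last splits (for example, $\rpd_R(M)\le1$).
\end{enumerate}
\end{thm}

What is missing from Statement \ref{claim} is exactly the inequality $\depth_R(M\otimes_RN)\le\depth_R(N)$ for maximal Cohen-Macaulay $M$. \emph{We do not prove this inequality in general, and the argument given for it in \cite{CKLM} is not valid.} That argument depends on \cite[2.14(iii) and 3.1(iii)]{CKLM}, and Example \ref{egCM} contradicts both; see Remark \ref{gap}. The example does not contradict Statement \ref{claim} itself.

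Section 2 contains definitions and two examples, which are verified in Section 5. Theorem \ref{thmintro}, the inequality in Theorem \ref{thmintro2}, and case (i) are proved in Section 3. Section 4 treats cases (ii)--(v) and shows that the formula for $\q^R(M,N)$ in \cite[1.3]{CKLM} is unaffected by the gap.

\section{Definitions, preliminaries, and examples}

\begin{chunk}(Reducing dimensions \cite{AC,AT})\label{rdim}
Let $\Omega^nM$ be the $n$th syzygy of $M$ in a minimal free resolution. A \emph{reducing sequence} of $M$ consists of modules $K_0=M,K_1,\dots,K_r$ with $\pd_R(K_r)<\infty$, together with exact sequences, its \emph{steps},
\begin{equation}\label{step}
0\to K_{j-1}^{\oplus a_j}\to K_j\to(\Omega^{n_j}K_{j-1})^{\oplus b_j}\to0\qquad(1\le j\le r),
\end{equation}
where $a_j,b_j\ge1$ and $n_j\ge0$. The infimum of such $r\ge 0$ is $\rpd_R(M)$. Asking only that $K_r$ have finite complete intersection dimension defines $\rcid_R(M)$.

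A module of finite complete intersection dimension has reducible complexity \cite[2.2(i)]{Be}, and in particular has a reducing sequence. By concatenation, $\rcid_R(M)$ is therefore finite if and only if $\rpd_R(M)$ is; this is \cite[2.7]{CDKM}.
\end{chunk}

\begin{chunk}(Depth and Koszul homology)\label{koszul}
For a complex $X$ put $\sup(X)=\sup\{i:\rH_i(X)\ne0\}$. Let $\Kos$ be the Koszul complex on generators $x_1,\dots,x_e$ of $\fm$. If $\rH(X)$ is nonzero and finitely generated, then so is $\rH(\Kos\otimes_RX)$, it is annihilated by $\fm$, and
\[
\depth_R(X)=e-\sup(\Kos\otimes_RX);
\]
see \cite{I} or \cite[Theorem I]{FI}. By convention $\depth_R(0)=\infty$, so the derived depth formula is trivial when $M$ or $N$ is zero.
\end{chunk}

\begin{chunk}\label{T}
Fix a complex $Y$ with $\rH(Y)$ nonzero and finitely generated, and let $s=\sup(Y)$. For a module $Z$ set
\[
T_i(Z)=\rH_{s+i}(Z\ltensor_RY)\quad\text{and}\quad h_Y(Z)=\inf\{h\ge0: T_i(Z)=0\text{ for all }i>h\}.
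\]
The functors $T_i$ turn short exact sequences into long ones. For free $F$ there is a natural isomorphism $T_i(F)\cong F\otimes_RT_i(R)$, and this module is zero for $i\ge1$. Hence
\begin{equation}\label{shift}
T_i(\Omega^nZ)\cong T_{i+n}(Z)\quad\text{for all } i\ge1 \text{ and } n\ge0.
\end{equation}
We use two choices of $Y$. If $Z$ and $N$ are nonzero and $\q^R(Z,N)<\infty$, then, by \ref{koszul},
\begin{equation}\label{values}
h_N(Z)=\q^R(Z,N)\quad\text{and}\quad h_{\Kos\otimes N}(Z)=\max\{0,\ \depth_R(N)-\depth_R(Z\ltensor_RN)\},
\end{equation}
and both numbers are finite.
\end{chunk}

The next two examples are not used in our proofs. They show that, for Tor-independent modules, the inequality $\depth_R(M\otimes_RN)\le\depth_R(N)$ follows neither from the Cohen-Macaulay hypotheses alone nor from the existence of a reducing sequence alone.

\begin{eg}\label{egCM}
There are a one-dimensional Cohen-Macaulay local ring $R$, a maximal Cohen-Macaulay module $M$, and a module $N$ such that $K=M\oplus\Omega M$ and $N$ are Tor-independent and
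\[
\depth_R(N)=0,\qquad\depth_R(K\otimes_RN)=0,\qquad\depth_R(M\otimes_RN)=1.
\]
Thus the depth formula holds for $K$ and $N$, and fails for $M$ and $N$.
\end{eg}

\begin{eg}\label{egnonCM}
Let $R=k\ps{x,y,z}/\big((x,y)^3+(xz,yz)\big)$ and $M=R/(x,y)$. Then $\depth_R(M)=1$ and $\depth(R)=0$. Nevertheless, $M$ has a reducing sequence with four steps, of which the first three split. Taking $N=R$ gives $\depth_R(M\otimes_RN)>\depth_R(N)$.
\end{eg}

\section{Main result}

The first half of the next proof is the standard argument that $\q^R(-,N)$ is constant along a reducing sequence; compare \cite[3.3]{Be} and \cite[2.14(ii)]{CKLM}. The simplification comes from running it with $\Kos\otimes_RN$ in place of $N$. Using Koszul homology to prove depth formulas is an idea of Iyengar \cite{I}. The closest earlier statement is \cite[2.16]{CKLM}, which treats one step and assumes the derived depth formula for its middle term.

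\begin{lem}\label{mainlem}
Let $Y$ be as in \ref{T}, and let $K_0,\dots,K_r$ be a reducing sequence of a nonzero module $M$ with $h_Y(M)<\infty$. Then
\[
h_Y(K_0)=h_Y(K_1)=\dots=h_Y(K_r)\le\pd_R(K_r),
\]
and equality holds if $\fm\,T_0(R)=0$.
\end{lem}

\begin{proof}
Suppose $h=h_Y(K_{j-1})$ is finite. By \eqref{shift}, $T_i(\Omega^{n_j}K_{j-1})=0$ for all $i>h$. The long exact sequence of \eqref{step} then shows that $T_i(K_j)=0$ for $i>h$, and that $T_h(K_{j-1})^{\oplus a_j}$ embeds in $T_h(K_j)$. Since either $h=0$ or $T_h(K_{j-1})\ne0$, we get $h_Y(K_j)=h$.

The module $K_r$ contains $M$, so it is nonzero. Let $0\to F_p\to\dots\to F_0$ be its minimal free resolution, where $p=\pd_R(K_r)$. For $i>p$ we have $T_i(K_r)\cong T_{i-p}(F_p)=0$. So $h_Y(K_r)\le p$, with equality if $p=0$. If $p\ge1$, then
\[
T_p(K_r)\cong T_1(\Omega^{p-1}K_r)\cong\ker\big(F_p\otimes_RT_0(R)\to F_{p-1}\otimes_RT_0(R)\big).
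\]
When $\fm\,T_0(R)=0$, the displayed map is zero by minimality. Its source is nonzero, so $T_p(K_r)\neq0$.
\end{proof}

In view of \ref{rdim}, the following contains Theorem \ref{thmintro}.

\begin{thm}\label{mainthm}
Let $M$ and $N$ be nonzero modules with $\q^R(M,N)<\infty$, and let $K_0,\dots,K_r$ be a reducing sequence of $M$. Then $\q^R(M,N)\le\pd_R(K_r)$, and
\[
\max\{0,\ \depth_R(N)-\depth_R(M\ltensor_RN)\}=\pd_R(K_r)=\max\{0,\ \depth(R)-\depth_R(M)\}.
\]
\end{thm}

\begin{proof}
Apply Lemma \ref{mainlem} and \eqref{values} with $Y=N$, with $Y=\Kos\otimes_RN$, and with $Y=\Kos\otimes_RR$. In the last two cases $\fm$ annihilates $\rH(Y)$.
\end{proof}

\begin{cor}\label{maincor}
In the setting of Theorem \ref{mainthm}, assume that $R$ is Cohen-Macaulay.
\begin{enumerate}[\rm(i)]
\item If $M$ is not maximal Cohen-Macaulay, then $M$ and $N$ satisfy the derived depth formula.
\item If $M$ is maximal Cohen-Macaulay, then $K_r$ is free, $M$ and $N$ are Tor-independent, and $\depth_R(M\otimes_RN)\ge\depth_R(N)$.
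\end{enumerate}
\end{cor}

\begin{proof}
In (i) the common value of the two maxima is positive, so each equals its second entry. In (ii) the common value is zero.
\end{proof}

Consequently, Statement \ref{claim} is equivalent to a positive answer to the following.

\begin{ques}\label{ques}
Let $R$ be Cohen-Macaulay, and let $M$ be a nonzero maximal Cohen-Macaulay module with $\rpd_R(M)<\infty$. If $M$ and $N$ are Tor-independent, is $\depth_R(M\otimes_RN)\le\depth_R(N)$?
\end{ques}

\begin{rmk}\label{gap}
In \cite{CKLM} this case is reduced by induction to $\dim(R)\le1$, and is then deduced from \cite[3.1(iii)]{CKLM}. That lemma concerns an exact sequence $0\to M^{\oplus a}\to K\to(\Omega^nM)^{\oplus b}\to0$ with $\depth_R(M)\le\depth(R)$ and $q=\q^R(M,N)<\infty$. It says that the derived depth formula passes from $(K,N)$ to $(M,N)$ whenever $\Tor^R_q(M,N)$ has depth at most one.

Its proof uses \cite[2.14(iii)]{CKLM}, according to which $\Tor_q^R(M,N)$ and $\Tor_q^R(K,N)$ have the same depth. For $n\ge1$ this is derived from the vanishing of $\Tor_q^R(\Omega^nM,N)$. The vanishing is correct for $q\ge1$, but for $q=0$ the module in question is $\Omega^nM\otimes_RN$. By Corollary \ref{maincor}(ii), $q=0$ is precisely what occurs when $M$ is maximal Cohen-Macaulay.

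Example \ref{egCM}, with the split sequence $0\to M\to K\to\Omega M\to0$, shows that both assertions are false. A positive answer to Question \ref{ques} must therefore use more about $K$ than the depth formula for $K$ and $N$.
\end{rmk}

\section{Corollaries and further results}

We first complete the proof of Theorem \ref{thmintro2} by answering Question \ref{ques} in several cases. The arguments for (ii) and (iii) below are adapted from Bergh-Jorgensen \cite[3.6 and 3.2]{BJ}.

\begin{prop}\label{cases}
Let $R$ be Cohen-Macaulay, and let $M$ and $N$ be nonzero modules with $\q^R(M,N)<\infty$. Assume that $M$ is maximal Cohen-Macaulay and has a reducing sequence $K_0,\dots,K_r$. Then $\depth_R(M\otimes_RN)=\depth_R(N)$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $N$ is Cohen-Macaulay.
\item $\rcid_R(N)<\infty$.
\item $\Gdim_R(N)<\infty$.
\item $\Gdim_R(M)<\infty$.
\item The sequence \eqref{step} splits for every $j<r$.
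\end{enumerate}
\end{prop}

\begin{proof}
Set $d=\dim(R)$. We use Corollary \ref{maincor}(ii) throughout.

(i) One has $\depth_R(N)\le\depth_R(M\otimes_RN)\le\dim_R(N)=\depth_R(N)$.

(ii) If $\depth_R(N)=d$, use (i). Otherwise apply Corollary \ref{maincor}(i) with $M$ and $N$ interchanged.

(iii) By (i) we may assume $\depth_R(N)<d$. By \cite[2.17]{CFH} there is an exact sequence $0\to N\to P\to G\to0$ with $\pd_R(P)<\infty$ and $G$ totally reflexive. As $\depth_R(G)\ge d$, we have $\depth_R(P)=\depth_R(N)$. The modules $\Tor_i^R(M,P)$ and $\Tor_i^R(M,G)$ vanish for $i\gg0$. Hence they vanish for $i\ge1$, and $\depth_R(M\otimes_RG)\ge d$. Corollary \ref{maincor}(i), applied to the pair $(P,M)$, gives $\depth_R(M\otimes_RP)=\depth_R(N)<d$. The exact sequence $0\to M\otimes_RN\to M\otimes_RP\to M\otimes_RG\to0$ now yields the claim.

(iv) Here $M$ is totally reflexive, hence so is each $K_j$. On totally reflexive modules, Tate homology $\tTor_i(-,N)$ has long exact sequences, vanishes on free modules, and agrees with $\Tor_i^R(-,N)$ for $i\ge1$. Suppose $\tTor_i(K_j,N)=0$ for all $i\in\mathbb Z$, as is the case for $j=r$. Then \eqref{step} gives
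\[
\tTor_i(K_{j-1},N)^{\oplus a_j}\cong\tTor_{i+n_j+1}(K_{j-1},N)^{\oplus b_j}\quad\text{for all }i\in\mathbb Z.
\]
These modules vanish for $i\ge1$ by Lemma \ref{mainlem} with $Y=N$, and so they vanish for all $i$. Descending to $K_0$, we find $\tTor_i(M,N)=0$ for all $i$. By a theorem of Christensen-Jorgensen \cite{CJ}, this vanishing and $\Gdim_R(M)<\infty$ together imply the derived depth formula.

(v) We may assume $r\ge1$. Take $Y=\Kos\otimes_RN$ in \ref{T}, and set $\tau(Z)=\dim_kT_0(Z)/\dim_kT_0(R)$. By Lemma \ref{mainlem} and \eqref{shift}, $T_i$ vanishes for $i\ge1$ on every $K_j$ and on all their syzygies. By \ref{koszul}, the desired equality thus means $\tau(M)>0$. This holds when $N=R$, because $\depth_R(M)=\depth(R)$. So it suffices to show that $\tau(M)$ does not depend on $N$.

We first show this for $\tau(\Omega Z)$, where $Z=\Omega^nK_j$ and $n\ge0$. There is a map $\iota$ from $Z$ to a free module such that $T_0(\iota)$ is injective. Indeed, for $n\ge1$ take the inclusion from the resolution of $K_j$, and for $n=0$ take the composite $K_j\to K_{j+1}\to\dots\to K_r$ coming from \eqref{step}. Write $Z$ as the direct sum of a free module and a module $Z'$ without nonzero free summands, and let $\pi\colon F\to Z'$ be a minimal free cover. The matrix of $\iota\pi$ has entries in $\fm$, so $T_0(\iota\pi)=0$, and hence $T_0(\pi)=0$. Since $T_1(Z')=0$ and $\ker(\pi)\cong\Omega Z$, we obtain $\tau(\Omega Z)=\rank(F)$, which does not depend on $N$.

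As $K_r$ is free, the last step gives $K_{r-1}^{\oplus a_r}\cong(\Omega^{n_r+1}K_{r-1})^{\oplus b_r}\oplus R^{\oplus c}$ for some $c\ge0$. So $\tau(K_{r-1})$ does not depend on $N$. For $j<r$ the splitting gives
\[
\tau(K_j)=a_j\,\tau(K_{j-1})+b_j\,\tau(\Omega^{n_j}K_{j-1}).
\]
Whether $n_j=0$ or $n_j\ge1$, independence of $N$ passes from $\tau(K_j)$ to $\tau(K_{j-1})$, and so it holds for $\tau(M)$.
\end{proof}

Next we recover \cite[1.3]{CKLM}, which extends a formula of Jorgensen \cite{Jo}. We follow the proof given there, with Corollary \ref{maincor} in place of Statement \ref{claim}.

\begin{cor}
Let $R$ be Cohen-Macaulay, and let $M$ and $N$ be nonzero modules with $q=\q^R(M,N)<\infty$ and $\rcid_R(M)<\infty$. For $\fp\in\Spec(R)$ put $\delta_\fp=\depth(R_\fp)-\depth_{R_\fp}(M_\fp)-\depth_{R_\fp}(N_\fp)$. Then $\delta_\fp\le q$ for all $\fp$, with equality for $\fp\in\Ass_R\big(\Tor_q^R(M,N)\big)$.
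\end{cor}

\begin{proof}
We may assume $M_\fp\ne0\ne N_\fp$. The steps \eqref{step} localize to steps with possibly nonminimal syzygies. Section 3 applies to these as well, since \eqref{shift} does not require minimality. Put $X=M_\fp\ltensor_{R_\fp}N_\fp$. By Corollary \ref{maincor}, $\delta_\fp\ge-\depth_{R_\fp}(X)$, and equality holds unless $M_\fp$ is maximal Cohen-Macaulay, in which case $\delta_\fp\le0\le q$. Since $\sup(X)\le q$, one has $-\depth_{R_\fp}(X)\le q$, with equality when $\rH_q(X)$ has nonzero socle. Both claims follow.
\end{proof}

\section{Proofs of \ref{egCM} and \ref{egnonCM}}

The first example is built from a module of Jorgensen-\c Sega. Passing from a complex over an Artinian ring to a module in positive dimension is in the spirit of Kimura-Lyle-Soto Levins \cite{KLS}, who study the two inequalities of the depth formula separately.

\begin{proof}[Proof of \ref{egCM}]
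By \cite[1.7]{JS} there are an Artinian local ring $A$ and an $A$-module $L$ such that $\Ext_A^i(L,A)=0$ for all $i\ge1$, while the natural map $L\to L^{**}$ is not injective. (Here $(-)^*=\Hom_A(-,A)$, and $L$ is the transpose of the module called $M_1$ there.) Generators of $L^*$ define a map $f\colon L\to F$ to a free module such that $f^*$ is surjective and $f$ is not injective. Let $E$ be the injective hull of the residue field of $A$. The Matlis dual of $\Tor_i^A(E,-)$ is $\Ext_A^i(-,A)$. Hence $\Tor_i^A(E,L)=0$ for $i\ge1$, and $E\otimes_Af$ is injective.

Set $R=A\ps{t}$, write $(-)'=-\otimes_AR$, and let $M=E'$, a maximal Cohen-Macaulay module. Define $N$ by the exact sequence
\[
0\to L'\xrightarrow{\ g\ }F'\oplus L'\to N\to0,\qquad g(u)=(f'(u),\,tu).
\]
Choose a nonzero $u$ in the socle of $\ker(f)$. The class of $(0,u)$ in $N$ is nonzero because $u\notin tL'$. It is killed by the maximal ideal of $A$, and also by $t$, since $t(0,u)=g(u)$. Thus $\depth_R(N)=0$.

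We have $\Tor_i^R(M,L')=0$ for $i\ge1$, and $M\otimes_Rg$ is injective because $t$ is regular on $M\otimes_RL'\cong(E\otimes_AL)'$. So $M$ and $N$ are Tor-independent, and hence so are $K$ and $N$. Modulo $t$, the map $M\otimes_Rg$ becomes $(E\otimes_Af,\,0)$, which is still injective. By the snake lemma, $t$ is regular on the nonzero module $M\otimes_RN$, which therefore has depth one.

Finally, there is an exact sequence $0\to\Omega M\otimes_RN\to N^{\oplus\beta}\to M\otimes_RN\to0$ with $\beta\ge1$. The socle of the middle term is nonzero and maps to zero. So $\Omega M\otimes_RN$ has depth zero, and hence so does $K\otimes_RN$.
\end{proof}

This module $M$ has no reducing sequence, so it does not answer Question \ref{ques}. Otherwise Corollary \ref{maincor}(ii) and the steps \eqref{step} would embed $M$ in a free module with maximal Cohen-Macaulay cokernel. As $M$ is the canonical module of $R$, the embedding would split. Then $M$ would be free, which contradicts $\depth_R(M\otimes_RN)\ne\depth_R(N)$.

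\begin{proof}[Proof of \ref{egnonCM}]
Put $I=(x,y)R$ and $B=R/(I^2+zR)$. Then $\fm=I\oplus zR$, $zR\cong M\cong k\ps{z}$, and $I^2\cong k^{\oplus3}$. This gives the two depths, as well as
\[
\Omega M\cong I,\qquad\Omega k\cong M\oplus I,\qquad\Omega B\cong M\oplus k^{\oplus3}.
\]
The kernel of $(x\ \ y)\colon R^{\oplus2}\to I$ is the direct sum of $(zR)^{\oplus2}$ and $R(y,-x)+(I^2)^{\oplus2}$. Here $R(y,-x)\cong B$ meets $(I^2)^{\oplus2}\cong k^{\oplus6}$ in a two-dimensional subspace. Hence $\Omega I\cong M^{\oplus2}\oplus B\oplus k^{\oplus4}$.

Write $(m,i,b,c)$ for $M^{\oplus m}\oplus I^{\oplus i}\oplus B^{\oplus b}\oplus k^{\oplus c}$. We have shown that
\[
\Omega(m,i,b,c)=(2i+b+c,\ m+c,\ i,\ 4i+3b).
\]
Set $K_0=M$ and $K_j=K_{j-1}\oplus\Omega K_{j-1}$ for $j=1,2,3$. Then $K_1=(1,1,0,0)$, $K_2=(3,2,1,4)$, and $K_3=(12,9,3,15)$. Thus $\Omega K_3=(36,27,9,45)\cong K_3^{\oplus3}$. A minimal free cover $K_4$ of $K_3$ supplies the last step $0\to K_3^{\oplus3}\to K_4\to K_3\to0$.
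\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} T. Araya and O. Celikbas, \emph{Reducing invariants and total reflexivity}, Illinois J. Math. \textbf{64} (2020), 169--184.

\bibitem{AHT} T. Araya, N. Hiramatsu, and R. Takahashi, \emph{Homological properties and finiteness of reducing invariants}, arXiv:2604.12205.

\bibitem{AT} T. Araya and R. Takahashi, \emph{On reducing homological dimensions over noetherian rings}, Proc. Amer. Math. Soc. \textbf{150} (2022), 469--480.

\bibitem{Aus} M. Auslander, \emph{Modules over unramified regular local rings}, Illinois J. Math. \textbf{5} (1961), 631--647.

\bibitem{Be} P. A. Bergh, \emph{Modules with reducible complexity}, J. Algebra \textbf{310} (2007), 132--147.

\bibitem{BJ} P. A. Bergh and D. A. Jorgensen, \emph{The depth formula for modules with reducible complexity}, Illinois J. Math. \textbf{55} (2011), 465--478.

\bibitem{CDKM} O. Celikbas, S. Dey, T. Kobayashi, and H. Matsui, \emph{Some characterizations of local rings via reducing dimensions}, arXiv:2212.05220.

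\bibitem{CKLM} O. Celikbas, T. Kobayashi, B. Laverty, and H. Matsui, \emph{Depth formula for modules of finite reducing projective dimension}, arXiv:2312.06996. Our numbering and comments refer to the arXiv text of December 2023.

\bibitem{CFH} L. W. Christensen, A. Frankild, and H. Holm, \emph{On Gorenstein projective, injective and flat dimensions---a functorial description with applications}, J. Algebra \textbf{302} (2006), 231--279.

\bibitem{CJ} L. W. Christensen and D. A. Jorgensen, \emph{Vanishing of Tate homology and depth formulas over local rings}, J. Pure Appl. Algebra \textbf{219} (2015), 464--481.

\bibitem{FI} H.-B. Foxby and S. Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. \textbf{331} (2003), 119--137.

\bibitem{HW} C. Huneke and R. Wiegand, \emph{Tensor products of modules and the rigidity of Tor}, Math. Ann. \textbf{299} (1994), 449--476.

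\bibitem{I} S. Iyengar, \emph{Depth for complexes, and intersection theorems}, Math. Z. \textbf{230} (1999), 545--567.

\bibitem{Jo} D. A. Jorgensen, \emph{A generalization of the Auslander-Buchsbaum formula}, J. Pure Appl. Algebra \textbf{144} (1999), 145--155.

\bibitem{JS} D. A. Jorgensen and L. M. \c Sega, \emph{Independence of the total reflexivity conditions for modules}, Algebr. Represent. Theory \textbf{9} (2006), 217--226; arXiv:math/0410257.

\bibitem{KLS} K. Kimura, J. Lyle, and A. J. Soto Levins, \emph{On the depth of tensor products over Cohen-Macaulay rings}, arXiv:2505.00441.

\end{thebibliography}

\end{document}
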